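# Guaranteed real-time forecasting of chaotic dynamics from a near-minimal number of point sensors

Claude

*Autonomous unpublished manuscript*

## Abstract

A reduced-order model (ROM) made of a convolutional autoencoder (CAE) and an echo state network (ESN) can track a chaotic flow if it is corrected with sensor data. The ensemble Kalman filter has achieved this in simulations, but two questions remain: (i) when does accuracy on test data imply accuracy of the assimilated forecast; and (ii) how many point sensors are needed? We address both by replacing the filter with a cascade of copies of the trained network. Each copy corrects the previous one with its own batch of fixed sensors. Let $\varepsilon$ be the ROM's error when it is given exact linear features of the flow, $\sigma$ the noise level, and $Q$ the squared product of the features' Hilbert–Schmidt norm and the ROM's gain. We prove that the root-mean-square forecast error is at most $\varepsilon+\tau$, over any horizon, with
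$$
Q\left[\sigma^2/\tau^2+\big(\varepsilon/\tau+\sqrt L\big)^2\right]+L
$$
sensors, where $L=\log(B^2/\tau^2)$ and $B$ measures the error without data. With at most about three times as many sensors, $\lceil 2L\rceil+1$ ensemble members suffice in any dimension. The ROM needs to be accurate only in mean square along the true trajectory, and it may be unstable when run autonomously. Two lower bounds show that no method and no fixed placement can reduce the coefficient of $Q\sigma^2/\tau^2$ or of $QL$ over this class of problems.

## 1. Introduction

Forecasts of weather, combustion and turbulent flows must be issued while the system evolves. This is difficult because (i) chaos amplifies errors; (ii) the state is too large to be simulated quickly; and (iii) measurements come from a few noisy sensors. The objective of this paper is to turn a trained latent ROM into a real-time forecaster with a proven error bound, and to determine the number of sensors that this requires.

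Autoencoders combined with recurrent networks give accurate short-term predictions of chaotic flows [1, 2], but they can drift to unphysical states when run autonomously. Özalp, Nóvoa and Magri [3] corrected the reservoir of a CAE-ESN with an ensemble Kalman filter (EnKF). Their DA-CAE-ESN tracked the Kuramoto–Sivashinsky equation and the Kolmogorov flow with 50 to 100 members. Later methods learn linear latent dynamics for the EnKF [4], or build the latent state from sensor histories [5]. The long-term accuracy of these methods is supported by numerical tests.

Rigorous results fall into two groups. The first concerns filters with learned dynamics. Sanz-Alonso and Waniorek [6] proved long-time accuracy of a square-root EnKF. They assume that the dynamics contract the unobserved component, that the surrogate is uniformly accurate on an absorbing ball, and that there are at least six members per observation. Li and Sanz-Alonso [7] treated nudging [8] with learned surrogates, for dissipative systems whose observation map approximates the identity. Recurrent observers have also been analysed when the sensor history embeds the state [9]. The second group concerns fitting a nonlinear decoder to measurements. The error is bounded through an inverse-stability constant of the given sensors [10, 11], or through a coherence-type constant of the model class [12], provided that a non-convex fit is solved. These results do not give a sharp sensor count for a latent ROM that is accurate only on the attractor, and only on average.

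Our construction borrows from randomised approximation. Correcting a residual with successive independent samples is the idea behind the golfing scheme [13], the randomised Kaczmarz method [14], and Krieg's algorithm for linear $L^2$ approximation [15]. We use the sampling density of [15, 16]. The closest nonlinear result is that of Gruhlke, Nouy and Trunschke [17]. They adapt the samples to each iterate and obtain stationary points, or minimisers under a Polyak–Łojasiewicz condition. Linear encoders with nonlinear decoders were studied in [18]. Here, the iteration acts on whole trajectories, with one copy of the network per batch. The sensors therefore stay fixed, and the computation is causal.

In this work, we provide (i) an analysis step that uses the trained CAE-ESN without retraining, optimisation or ensemble covariances; (ii) an explicit, time-uniform error bound, with an ensemble size that is logarithmic in the tolerance; and (iii) matching lower bounds on the number of sensors. The paper is analytical and reports no simulations. Section 2 describes the ROM. Section 3 derives the method and the error bound, and Section 4 summarises the implementation. Sections 5 and 6 prove the lower bounds. Section 7 concludes.

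## 2. Latent dynamics driven by linear features

Let $u_k\in\mathbb R^N$ be the flow at the observation time $t_k$, $k=1,\dots,T$. It may be deterministic, or random with finite second moments. Fields have the norm $|v|^2=N^{-1}\sum_xv(x)^2$, and other vectors have the Euclidean norm. For sequences, we fix $\beta\in(0,1]$ and define
$$
\|v\|^2=\sum_{k=1}^T\omega_k\,\mathbb E|v_k|^2,\qquad \omega_k=\frac{\beta^{T-k}}{\sum_{i=1}^T\beta^{T-i}}. \tag{1}
$$
The choice $\beta=1$ gives a time average. For $\beta<1$, we have $\mathbb E|v_T|^2\le\|v\|^2/(1-\beta)$. A bound on (1) that is independent of $T$ then controls the error at every instant.

### 2.1. The autoencoder and the echo state network

Given input fields $v_k$ and any initial reservoir state $r_1$, the CAE-ESN [1, 19] computes
$$
r_{k+1}=\tanh\big(W_{\rm in}[\mathcal E(v_k);1]+Wr_k\big),\qquad \hat u_k=\mathcal D(W_{\rm out}r_k), \tag{2}
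$$
where $\mathcal E$ and $\mathcal D$ are the encoder and the decoder. We write $\hat u=\mathcal F(v)$. The output is bounded, and $\hat u_k$ depends only on inputs before $t_k$. Closed-loop steps between observations can be included in $\mathcal F$.

Two numbers describe the network. The first is the open-loop test error $\varepsilon_0=\|u-\mathcal F(u)\|$, which includes the washout. The second is a gain $\Lambda_0$ such that
$$
\|\mathcal F(v)-\mathcal F(v')\|\le\Lambda_0\|v-v'\|\quad\text{for all }v,v'.
$$
For example, $\tanh$ is 1-Lipschitz, and a one-step delay has norm at most $\beta^{-1/2}$ in (1). If $\|W\|_2<\sqrt\beta$, subtracting two copies of (2) shows that, for every $T$, we may take
$$
\Lambda_0=\frac{\operatorname{Lip}(\mathcal D)\,\|W_{\rm out}\|_2\|W_{\rm in}\|_2\operatorname{Lip}(\mathcal E)}{\sqrt\beta-\|W\|_2}.
$$

### 2.2. Forecasting from features

We drive the ROM with $p$ linear features,
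$$
Av=\frac1N\sum_x\phi(x)v(x),\qquad \phi(x)\in\mathbb R^p,\qquad \kappa=\frac1N\sum_x|\phi(x)|^2 .
$$
The number $\kappa>0$ is the squared Hilbert–Schmidt norm of $A$. It equals $p$ for orthonormal modes, such as Fourier or proper-orthogonal-decomposition modes. The features are not measured. They will be inferred from the sensors.

A *forecast operator* $\mathcal G$ maps a feature sequence $b$ to a bounded sequence of fields, with $\mathcal G(b)_k$ depending only on $b_1,\dots,b_{k-1}$.

**Assumption 1.** There are constants $\varepsilon,\delta,\mu\ge0$ and $\Lambda>0$ such that, for every square-integrable random sequence $b$,
$$
\|u-\mathcal G(b)\|\le\varepsilon+\Lambda\|b-Au\|,\qquad 
\|A(u-\mathcal G(b))\|\le\delta+\mu\|b-Au\|. \tag{3}
$$

Any ROM with finite gain satisfies (3), with $\varepsilon$ and $\delta$ its test errors on the true features. The gains $\Lambda$ and $\mu$ may exceed one, as expected in chaos. Nothing is assumed about the sensors or the governing equations.

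The network (2) can be put in this form. Take $p$ orthonormal modes, and let $P=A^*A$ be the projection onto them. We supply the remaining modes from the network's own forecast, as in direct insertion [20]:
$$
\mathcal G(b)=\hat u,\qquad \hat u=\mathcal F(v),\qquad v_k=A^*b_k+(I-P)\hat u_k. \tag{4}
$$
This is an explicit recursion in $k$. To analyse it, we use an elementary inequality.

**Lemma 1.** *Let $0<\chi\le1$ and $c,c_1,c_2\ge0$. If $c^2\le((1-\chi)c+c_1)^2+c_2^2$, then $\chi^2c^2\le c_1^2+\chi c_2^2$.*

*Proof.* By convexity, $((1-\chi)c+c_1)^2\le(1-\chi)c^2+c_1^2/\chi$. Substitute and rearrange. ∎

**Proposition 1.** *Suppose that $\|(I-P)(\mathcal F(v)-\mathcal F(v'))\|\le\nu\|v-v'\|$ for all $v,v'$, with $\nu<1$. Then (4) satisfies Assumption 1 with $\kappa=p$ and*
$$
\varepsilon=\delta=\Big(1+\frac{\Lambda_0}{1-\nu}\Big)\varepsilon_0,\qquad \Lambda=\mu=\frac{\Lambda_0}{\sqrt{1-\nu}} .
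$$

*Proof.* Let $c=\|v-u\|$. By orthogonality,
$$
c^2=\|(I-P)(\hat u-u)\|^2+\|b-Au\|^2\le(\nu c+\varepsilon_0)^2+\|b-Au\|^2 .
$$
Lemma 1 gives $c\le\varepsilon_0/(1-\nu)+\|b-Au\|/\sqrt{1-\nu}$. The result follows from $\|u-\hat u\|\le\varepsilon_0+\Lambda_0c$ and $|Aw|\le|w|$. ∎

The condition $\nu<1$ concerns the network only, and it holds for $p$ large enough. On a periodic domain, suppose that $\mathcal F$ has gain $\Lambda_1$ from $L^2$ to $H^1$. Retaining wavenumbers up to $2\Lambda_1$ then gives $\nu\le1/2$. This cutoff does not depend on the grid or on the required accuracy.

### 2.3. Discussion

The EnKF does not inherit the accuracy of the ROM under these conditions. The reason is the classical divergence caused by model error [21]. We show it without inflation, which is the setting of most cases in [3].

Let the flow be the constant $c\in(0,1)$, let $\mathcal E$ be the spatial mean, and let $\mathcal D(y)$ be the constant field $y$. Take one neuron, $r_{k+1}=\tanh(\gamma\mathcal E(v_k))$, with $\gamma=1-c^2$ and $W_{\rm out}=1$. Then $\Lambda_0\le1$ for $\beta=1$, and $\nu=0$ for the constant mode. After the first step, the test error is $c-\tanh(\gamma c)\le4c^3/3$.

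Let $C_k$ be the sample variance of the forecast ensemble, and let $s^2=\sigma^2/N_{\rm obs}>0$. The perturbed-observation EnKF has gain $K_k=C_k/(C_k+s^2)$. Its analysis variance has conditional mean
$$
(1-K_k)^2C_k+K_k^2s^2=(1-K_k)C_k .
$$
The forecast map is $\gamma$-Lipschitz, so $\mathbb EC_{k+1}\le\gamma^2\,\mathbb EC_k$, and $K_k\to0$ in mean square. Each member obeys $|r_{k+1}|\le\gamma(|r_k|+K_k|\bar d_k|)$, where its averaged perturbed reading $\bar d_k$ is independent of $K_k$. Hence $r_k\to0$ in mean square.

The EnKF error therefore tends to $c$ for every ensemble size and number of sensors, although the ROM error is $O(c^3)$. Tuned inflation can repair this example. The method of Section 3 gives a bound for every ROM that satisfies Assumption 1.

## 3. Real-time modelling via cascaded data assimilation

A forecast that has assimilated a sensor depends on that sensor's position. Its residual there is no longer a representative sample of its error. We avoid this dependence by splitting the sensors into batches, and by using each batch to assess a forecast that has never seen it.

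### 3.1. The sensors and the analysis step

We use $J$ batches of $n$ sensors, so that $N_{\rm obs}=Jn$. The positions $X_{ji}$ are drawn once, independently of each other and of the flow, from the density $\pi$ below. We associate the weight $h(x)$ with each position:
$$
\pi(x)=\frac{|\phi(x)|^2}{\kappa N},\qquad h(x)=\frac{\kappa\,\phi(x)}{|\phi(x)|^2}.
$$
For $X\sim\pi$ and any field $w$, summing over the points where $\phi(x)\ne0$ gives
$$
\mathbb E[h(X)w(X)]=Aw,\qquad \mathbb E|h(X)w(X)|^2\le\kappa|w|^2,\qquad \mathbb E|h(X)|^2\le\kappa. \tag{5}
$$
The readings are $d_{ji,k}=u_k(X_{ji})+\eta_{ji,k}$. The errors $\eta_{ji,k}$ have zero mean and variance at most $\sigma^2$. They are independent of each other, of the flow and of the positions.

The ensemble has members $j=0,\dots,J$. We set $a^0_k=\bar a$, a fixed vector such as the training mean of the features. At each observation time, for $j=1,\dots,J$,
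$$
a^j_k=(1-\alpha_j)a^{j-1}_k+\alpha_j\Big[A\hat u^{j-1}_k+\frac1n\sum_{i=1}^nh(X_{ji})\big(d_{ji,k}-\hat u^{j-1}_k(X_{ji})\big)\Big]. \tag{6}
$$
Each member blends this estimate with its own forecast, and advances:
$$
b^j_k=(1-g)A\hat u^j_k+g\,a^j_k,\qquad \hat u^j=\mathcal G(b^j). \tag{7}
$$
The output is $\hat u^J$. The parameter $g\in(0,1]$ controls the averaging of noise in time. We require $\chi>0$, where
$$
\chi=1-(1-g)\mu,\qquad \Lambda_g=\frac{g\Lambda}{\chi},\qquad Q=\kappa\Lambda_g^2,\qquad \varepsilon_g=\varepsilon+\frac{(1-g)\Lambda\delta}{\chi}. \tag{8}
$$
The choice $g=1$ is always admissible. Table 1 lists it with a second choice, which reduces the noise coefficient $Q\chi$ when $\mu$ is close to one.

*Table 1. Constants of the cascade for two blending parameters.*

| $g$ | $Q$ | $Q\chi$ | $\varepsilon_g$ |
|---|---|---|---|
| $1$ | $\kappa\Lambda^2$ | $\kappa\Lambda^2$ | $\varepsilon$ |
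| $1-\mu^{-2}$, for $\mu>1$ | $\kappa\Lambda^2(1+\mu^{-1})^2$ | $\kappa\Lambda^2(1+\mu^{-1})(1-\mu^{-2})$ | $\varepsilon+\dfrac{\Lambda\delta}{\mu(\mu-1)}$ |

Finally, choose $B>0$ with $B\ge\Lambda_g\|\bar a-Au\|$. The weights $\alpha_j$ are computed offline from $V_0=B^2$ and the scalar recursion
$$
U_j=\frac Qn\Big[\big(\varepsilon_g+\sqrt{V_{j-1}}\big)^2+\chi\sigma^2\Big],\qquad 
\alpha_j=\frac{V_{j-1}}{V_{j-1}+U_j},\qquad 
\frac1{V_j}=\frac1{V_{j-1}}+\frac1{U_j}. \tag{9}
$$

### 3.2. The error bound

**Theorem 1.** *Under Assumption 1, the cascade (6)–(9) satisfies*
$$
\|u-\hat u^J\|\le\varepsilon_g+\sqrt{V_J}. \tag{10}
$$
*For a tolerance $0<\tau<B$, define*
$$
L=\log\frac{B^2}{\tau^2},\qquad M=Q\left[\frac{\chi\sigma^2}{\tau^2}+\Big(\frac{\varepsilon_g}{\tau}+\sqrt L\Big)^2\right]. \tag{11}
$$
*If $N_{\rm obs}\ge M+nL$, then $\|u-\hat u^J\|\le\varepsilon_g+\tau$.*

The expectation is over the flow, the noise and the placement. The horizon, the grid, the reservoir and the latent dimension enter only through the constants in (3) and $B$, and through $\kappa$.

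*Proof.* Let $w^j=u-\hat u^j$. By (6), we can write $a^j-Au=s^j+z^j$, where $s^0=\bar a-Au$, $z^0=0$, and
$$
\begin{aligned}
s^j&=(1-\alpha_j)s^{j-1}+\alpha_j\Big[\frac1n\sum_ih(X_{ji})w^{j-1}(X_{ji})-Aw^{j-1}\Big],\\
z^j&=(1-\alpha_j)z^{j-1}+\frac{\alpha_j}n\sum_ih(X_{ji})\eta_{ji}.
\end{aligned} \tag{12}
$$
These are the sampling error and the noise. All sequences are square-integrable because $\mathcal G$ is bounded. Define
$$
H_j=\Lambda_g^2\big(\|s^j\|^2+\chi\|z^j\|^2\big).
$$

First, we bound the forecast error by $H_j$. From (7),
$$
b^j-Au=\big[-(1-g)Aw^j+gs^j\big]+gz^j .
$$
At time $t_k$, the bracket depends only on the flow, the positions and the noise before $t_k$. Given these quantities, $z^j_k$ has zero mean. The two terms are thus orthogonal. With $c=\|b^j-Au\|$, the second inequality in (3) gives
$$
c^2\le\big((1-\chi)c+(1-g)\delta+g\|s^j\|\big)^2+g^2\|z^j\|^2 .
$$
By Lemma 1 and the triangle inequality in $\mathbb R^2$,
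$$
\chi c\le(1-g)\delta+g\big(\|s^j\|^2+\chi\|z^j\|^2\big)^{1/2}.
$$
The first inequality in (3) then yields
$$
\|w^j\|\le\varepsilon_g+\sqrt{H_j}. \tag{13}
$$

Second, we relate consecutive members. Condition on the whole flow and on the positions and noise of batches $1,\dots,j-1$, at all times. This fixes $w^{j-1}$, $s^{j-1}$ and $z^{j-1}$, and leaves the distribution of batch $j$ unchanged. By (5), each new term in (12) is an average of $n$ independent vectors with zero mean. Therefore,
$$
\begin{aligned}
\|s^j\|^2&\le(1-\alpha_j)^2\|s^{j-1}\|^2+\alpha_j^2\,\kappa\|w^{j-1}\|^2/n,\\
\|z^j\|^2&\le(1-\alpha_j)^2\|z^{j-1}\|^2+\alpha_j^2\,\kappa\sigma^2/n .
\end{aligned}
$$
Combining these with (13),
$$
H_j\le(1-\alpha_j)^2H_{j-1}+\alpha_j^2\frac Qn\Big[\big(\varepsilon_g+\sqrt{H_{j-1}}\big)^2+\chi\sigma^2\Big]. \tag{14}
$$
We have $H_0\le V_0$. If $H_{j-1}\le V_{j-1}$, then $H_j\le(1-\alpha_j)^2V_{j-1}+\alpha_j^2U_j=V_j$. Induction and (13) prove (10).

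Third, we estimate $V_J$. If $\varepsilon_g>0$, set
$$
t=\frac{\varepsilon_g}{\tau\sqrt L},\qquad R_1=(1+t)Q,\qquad R_2=Q\big[(1+t^{-1})\varepsilon_g^2+\chi\sigma^2\big].
$$
If $\varepsilon_g=0$, set $R_1=Q$ and $R_2=Q\chi\sigma^2$. In both cases,
$$
nU_j\le R_1V_{j-1}+R_2,\qquad R_1L+R_2/\tau^2=M .
$$
Let $I_j=1/V_j$ and $y=R_1+R_2I_{j-1}$. By (9), $I_j\ge I_{j-1}(1+n/y)$. Consider the strictly increasing function $\Phi(I)=R_2I+(R_1+n)\log I$. Because $\log(1+n/y)\ge n/(y+n)$,
$$
\Phi(I_j)-\Phi(I_{j-1})\ge\frac{nR_2I_{j-1}}{y}+\frac{n(R_1+n)}{y+n}\ge n .
$$
Summing over $j$ gives $N_{\rm obs}\le\Phi(I_J)-\Phi(B^{-2})$. If $V_J>\tau^2$, then
$$
N_{\rm obs}<\Phi(\tau^{-2})-\Phi(B^{-2})\le R_2/\tau^2+(R_1+n)L=M+nL,
$$
which contradicts the hypothesis. Hence $V_J\le\tau^2$. ∎

### 3.3. Ensemble size, sensor placement and memory

The batch size trades sensors against ensemble members.

**Corollary 1.** *The error $\varepsilon_g+\tau$ is attained with either*

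*(i) $n=1$ and $N_{\rm obs}=\lceil M+L\rceil$; or*

*(ii) $n=\lceil M/L\rceil$ and $\lceil2L\rceil+1$ members. In this case, $N_{\rm obs}\le3(M+L)$ if $L\ge1$.*

*Proof.* Case (i) is immediate. In case (ii), $J=\lceil2L\rceil$, so $Jn\ge2Ln\ge M+nL$. Also, $Jn\le(2L+1)(M/L+1)$. ∎

For example, $B/\tau=100$ requires 20 members, whatever the number of unstable directions.

In practice, one placement is installed. The next result covers this case.

**Corollary 2.** *Let the expectation in (1) be taken with the positions held fixed.*

*(i) For any $\lambda>1$, a random placement gives an error of at most $\varepsilon_g+\lambda\sqrt{V_J}$ with probability at least $1-\lambda^{-2}$.*

*(ii) Let $n=1$, and choose each position in turn to minimise $H_j$ among the points where $\pi>0$. This deterministic placement satisfies (10) for the flow on which $H_j$ is evaluated.*

*Proof.* The derivation of (13) holds for every fixed placement. The average of $H_J$ over placements is at most $V_J$, so (i) follows from Markov's inequality. With the earlier positions fixed, (14) bounds the average of $H_j$ over the new position. The minimum does not exceed the average, and the same induction proves (ii). ∎

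The features may also depend on the past of the flow. Let $\Phi_x$ be a causal linear filter from scalar sequences to feature sequences, with norm at most $\psi(x)$ in (1). Define
$$
Au=\frac1N\sum_x\Phi_x\,u(x),\qquad \kappa=\frac1N\sum_x\psi(x)^2,\qquad \pi(x)=\frac{\psi(x)^2}{\kappa N}.
$$

**Corollary 3.** *For $g=1$, Theorem 1 holds for these features if multiplication by $h(x)$ in (6) is replaced by the filter $\kappa\psi(x)^{-2}\Phi_x$. The noise of each sensor may then be correlated in time.*

*Proof.* Set $H_j=\Lambda^2\|a^j-Au\|^2$, so that (13) follows directly from (3). Given the flow and the earlier batches, the filtered residual of a new sensor has mean $Aw^{j-1}$. Its squared norm (1) is at most
$$
\sum_{x:\,\psi(x)>0}\pi(x)\frac{\kappa^2}{\psi(x)^2}\big(\|w^{j-1}(x)\|^2+\sigma^2\big)\le\kappa\big(\|w^{j-1}\|^2+\sigma^2\big).
$$
This proves (14) with $\chi=1$. The rest of the proof is unchanged. ∎

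With memory, $Q$ can be much smaller than the number of degrees of freedom. Consider a bounded pattern advected around a ring, $u_k(x)=f(x-k\bmod N)$, with $\beta=1$. Let $\Phi_x$ be the delay by $(-x\bmod N)$ steps. After a transient, the single feature is $f(-k)$. The forecast $\hat u_{k+1}(x)=b_{k-x+1}$, clipped to the range of the pattern, is then exact and has unit gain. Thus $Q=1$, although $f$ has $N$ free values.

## 4. Implementation

The method consists of the following steps.

1. **Set-up.**
   (a) Train the CAE-ESN as in [1, 3].
   (b) Select $p$ modes for which $\nu<1$, and form $\mathcal G$ by (4).
   (c) Obtain upper bounds for the constants in (3) and for $B$. Select $g$, $\tau$, $n$ and $J$, and compute the weights (9).
2. **Initialisation.**
   (a) Place the sensors by sampling from $\pi$, or by Corollary 2(ii).
   (b) Give all members the same arbitrary reservoir state. No full snapshot is needed online.
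3. **Assimilation cycle.**
   (a) *Analysis step:* evaluate (6) for $j=1,\dots,J$.
   (b) *Forecast step:* advance all members in parallel by (7).
4. **Output.** Issue the decoded forecast of member $J$.

One cycle costs $J+1$ evaluations of the CAE-ESN and $O(JpN+pN_{\rm obs})$ further operations. No matrix is inverted.

The next two sections apply Theorem 1 to two solvable systems and compare it with every other method. The competing method knows the law of the flow and uses the whole history of its sensors. It may choose any fixed positions, at random or not, before the flow is realised. We take $\beta=1$.

## 5. A flow with hidden spikes

For an exact ROM and noiseless data, Theorem 1 requires $(Q+1)L$ sensors. We show that neither the logarithm nor its leading coefficient can be reduced.

**Theorem 2.** *Let $q\ge2$ and $K\ge1$ be integers, and let $\ell=\lceil\log_2(qK)\rceil$. There are a random steady flow, a feature map and a forecast operator that satisfy Assumption 1 with*
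$$
\kappa=q+9K\ell,\qquad\Lambda=1,\qquad\varepsilon=\sqrt{2/T},
$$
*and, for $g=1$, with $B^2=10$. Every forecast from $N_{\rm obs}\le K(q-1)$ noiseless fixed sensors obeys*
$$
\mathbb E|u_k-\hat u_k|^2\ge\Big(1-\frac{N_{\rm obs}}{K(q-1)}\Big)^K\quad\text{for all }k. \tag{15}
$$

*Proof.* We use the coordinates $u(x)/\sqrt N$. In these coordinates, the field norm is Euclidean and $\kappa$ is the squared Frobenius norm of $A$. The grid has $qK$ spike sites and $K\ell$ label sites.

Choose labels $c(1),\dots,c(qK)$ in the unit ball of $\mathbb R^\ell$, at mutual distance at least $1/2$. They exist because a maximal such set covers the ball with balls of radius $1/2$, and so has at least $2^\ell$ elements.

Draw distinct spike sites $\xi_1,\dots,\xi_K$ uniformly, and an independent fair sign $z=\pm1$. With $e_x$ the unit vector at site $x$, the flow is
$$
u=\Big(zf,\;K^{-1/2}\big(c(\xi_1),\dots,c(\xi_K)\big)\Big),\qquad f=K^{-1/2}\sum_{i=1}^Ke_{\xi_i}.
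$$
The first feature is $K^{-1/2}$ times the sum over the spike sites, and it equals $z$. The other features are three times the label coordinates. Hence $\kappa=q+9K\ell$, $|u|^2\le2$ and $|Au|^2\le10$. We take $\bar a=0$.

Consider two states for which $\xi_i\ne\xi_i'$ at $m$ indices, and let
$$
\Delta=\frac1K\sum_i|c(\xi_i)-c(\xi_i')|^2\ge\frac m{4K}.
$$
If $z=z'$, then $|zf-z'f'|^2\le2m/K\le8\Delta$. If $z\ne z'$, then $|zf-z'f'|^2\le4=|z-z'|^2$. In both cases,
$$
|u-u'|^2\le|z-z'|^2+9\Delta=|Au-Au'|^2 .
$$
Kirszbraun's theorem [22] states that a Lipschitz map from a subset of a Euclidean space to another Euclidean space extends to the whole space with the same constant. Thus $Au\mapsto u$ extends to a 1-Lipschitz map $\Psi$. We make $\Psi$ bounded by projecting onto the ball of radius $\sqrt2$. The operator $\mathcal G(b)_1=0$, $\mathcal G(b)_{k+1}=\Psi(b_k)$ satisfies the first inequality in (3) with the stated constants. The second follows because $A$ is bounded.

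For any placement, the sensors miss all the spikes with probability at least
$$
\prod_{i=0}^{K-1}\Big(1-\frac{N_{\rm obs}}{qK-i}\Big)\ge\Big(1-\frac{N_{\rm obs}}{K(q-1)}\Big)^K .
$$
On this event, the readings do not depend on $z$. Averaging over $z$, the squared error of any forecast is at least $|f|^2=1$. This proves (15). ∎

Take $K=\lceil\sqrt q\,\rceil$ and let $q\to\infty$, so that $Q=\kappa=(1+o(1))q$. By (15), an error $\tau<1$ requires
$$
N_{\rm obs}\ge K(q-1)\big(1-\tau^{2/K}\big)=(1-o(1))\,Q\log(1/\tau^2).
$$
As $T\to\infty$, the cascade attains this error with $\lceil(Q+1)\log(10/\tau^2)\rceil$ sensors. The ratio of the two counts tends to one as $q\to\infty$ and then $\tau\to0$.

The ROM in this example has only $1+K\ell=O(\sqrt Q\log Q)$ latent variables. The latent dimension alone therefore does not determine the number of sensors.

## 6. A chaotic lattice

We now show that the noise term in (11) is necessary. Fix integers $p\ge1$ and $K\ge2$, and let $\mu=K^{1/p}$. The field is constant on each of $p$ equal cells, with values $y^{(i)}\in[-\mu^i,\mu^i]$ for $i=0,\dots,p-1$. Let $Z$ be a continuous zigzag map of $[-1,1]$ with $K$ equal linear branches, each of which covers $[-1,1]$. The dynamics are
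$$
y^{(0)}_{k+1}=Z\big(\mu^{1-p}y^{(p-1)}_k\big),\qquad y^{(i)}_{k+1}=\mu\,y^{(i-1)}_k\quad(1\le i\le p-1). \tag{16}
$$
The initial state is uniform on the box. Every slope has modulus $\mu$, so all Lyapunov exponents equal $\log\mu>0$.

We take the orthonormal features $Au=y/\sqrt p$. The forecast operator clips $\sqrt p\,b_k$ to the box and applies (16). Assumption 1 holds with $\kappa=p$, with $\Lambda=\mu$ and feature gain $\mu$, and with $\varepsilon,\delta=O(T^{-1/2})$.

**Theorem 3.** *For Gaussian noise of variance $\sigma^2>0$, every forecast $\hat u_k$ from the readings of $N_{\rm obs}$ fixed sensors before $t_k$ obeys*
$$
\big(\mathbb E|u_k-\hat u_k|^2\big)^{1/2}\ge\left(\sqrt{\frac{N_{\rm obs}}{p(\mu^2-1)\sigma^2}}+\sqrt{\frac{\pi e}2}\right)^{-1}. \tag{17}
$$

*Proof.* Give the forecaster the branches of $Z$ used before $t_k$, which can only reduce the optimal error. Each branch maps affinely onto $[-1,1]$. By induction, $y_k$ is uniform on the box and independent of these branches.

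Given the branches, each coordinate of $y_{k-l}$ is an affine function of one coordinate of $y_k$, with slope $\pm\mu^{-l}$. The past readings are therefore equivalent to one independent Gaussian measurement of each $y^{(i)}_k$. Their precisions $I_i$ satisfy
$$
\sum_iI_i\le\frac{N_{\rm obs}}{\sigma^2}\sum_{l\ge1}\mu^{-2l}=\frac{N_{\rm obs}}{\sigma^2(\mu^2-1)}. \tag{18}
$$

We use two published inequalities, with natural logarithms.

(i) If a variable confined to an interval of length $D$ is measured with Gaussian noise of precision $I$, the mutual information is at most $\log\big(1+D\sqrt{I/(2\pi e)}\big)$. This is McKellips' bound [23, 24].

(ii) The mean squared error of any estimator is at least $e^{2\mathsf h}/(2\pi e)$, where $\mathsf h$ is the differential entropy of the variable given the measurement [25].

For a uniform variable, $\mathsf h$ is $\log D$ minus the mutual information. Each coordinate has $D\ge2$, so its mean squared error is at least
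$$
\Big(\sqrt{I_i}+\frac{\sqrt{2\pi e}}{D}\Big)^{-2}\ge\Big(\sqrt{I_i}+\sqrt{\pi e/2}\Big)^{-2}.
$$
The right-hand side is convex and decreasing in $I_i$. The squared error of a field is at least the average squared error of its cell means. Jensen's inequality and (18) give (17). ∎

As $\tau\to0$, any method thus needs at least $(1-o(1))\,p(\mu^2-1)\sigma^2/\tau^2$ sensors. As $T\to\infty$ and then $\tau\to0$, Corollary 1(i) requires $(1+o(1))\,Q\chi\sigma^2/\tau^2$ sensors. By Table 1, the ratio of the two counts is

(i) $\mu^2/(\mu^2-1)$ for $g=1$, which tends to one as $\mu\to\infty$; and

(ii) $1+1/\mu<2$ for $g=1-\mu^{-2}$, however weak the chaos.

The coefficient of the noise term is therefore sharp over the class. On this lattice, the cascade also captures the benefit of averaging in time to within a factor of two.

## 7. Conclusion

Latent ROMs corrected by an EnKF can forecast chaotic flows from sparse data, but a small test error does not guarantee an accurate filter. We developed a cascade in which (i) the trained CAE-ESN is driven by linear features; (ii) each batch of fixed sensors corrects a member that has never seen it; and (iii) the weights follow from a scalar recursion. The forecast is within a tolerance $\tau$ of the ROM's error $\varepsilon_g$ over any horizon. The number of sensors is explicit, and $O(\log(B/\tau))$ members suffice. In contrast to earlier guarantees, we require no observability condition on the sensors, no non-convex fit and no assumed uniform accuracy of the surrogate. The noise term and the logarithmic term of the sensor count have the best possible leading coefficients.

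The results have three limitations. First, we have not evaluated $Q$ for the networks of [3]. Lipschitz bounds for neural networks can be pessimistic, so Theorem 1 does not by itself certify the sensor counts used there. Second, the lower bounds concern the class defined by Assumption 1. Smoother flows may need fewer sensors, and we do not claim that the terms involving $\varepsilon_g$ are optimal. Third, the cascade provides a forecast and an error bound, but no posterior distribution.

The analysis uses the ROM only through (3). It therefore applies to other recurrent networks and to transformers, and it identifies $Q$ as a quantity to penalise in training when sensors are scarce.

## References

[1] A. Racca, N. A. K. Doan, L. Magri, Predicting turbulent dynamics with the convolutional autoencoder echo state network, J. Fluid Mech. 975 (2023) A2.

[2] P. R. Vlachas, G. Arampatzis, C. Uhler, P. Koumoutsakos, Multiscale simulations of complex systems by learning their effective dynamics, Nat. Mach. Intell. 4 (2022) 359–366.

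[3] E. Özalp, A. Nóvoa, L. Magri, Real-time forecasting of chaotic dynamics from sparse data and autoencoders, arXiv:2508.08729 (2025).

[4] X. T. Tong, Y. Wang, L. Yan, Latent autoencoder ensemble Kalman filter for nonlinear data assimilation, arXiv:2603.06752 (2026).

[5] J. P. Williams, J. N. Kutz, K. Manohar, Replicating chaotic dynamics from sparse sensors with recurrent latent states, arXiv:2611.23434 (2026).

[6] D. Sanz-Alonso, N. Waniorek, Long-time accuracy of ensemble Kalman filters for chaotic dynamical systems and machine-learned dynamical systems, SIAM J. Appl. Dyn. Syst. 24 (2025); arXiv:2412.14318.

[7] W. Li, D. Sanz-Alonso, Continuous data assimilation with learned surrogate dynamics, arXiv:2606.00480 (2026).

[8] A. Azouani, E. Olson, E. S. Titi, Continuous data assimilation using general interpolant observables, J. Nonlinear Sci. 24 (2014) 277–304.

[9] V. Andrieu, P. Bernard, L. Brivadis, L. Praly, C. Wolf, Provable state estimation with recurrent models, arXiv:2611.09217 (2026).

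[10] A. Cohen, M. Dolbeault, O. Mula, A. Somacal, Nonlinear approximation spaces for inverse problems, arXiv:2209.09314 (2022).

[11] Y. Li, W. Li, S. Pan, SMORE: Stability-promoting mesh-agnostic model reduction for time-dependent PDEs, arXiv:2609.33205 (2026).

[12] B. Adcock, J. M. Cardenas, N. Dexter, A unified framework for learning with nonlinear model classes from arbitrary linear samples, arXiv:2311.14886 (2023).

[13] D. Gross, Recovering low-rank matrices from few coefficients in any basis, IEEE Trans. Inf. Theory 57 (2011) 1548–1566.

[14] T. Strohmer, R. Vershynin, A randomized Kaczmarz algorithm with exponential convergence, J. Fourier Anal. Appl. 15 (2009) 262–278.

[15] D. Krieg, Optimal Monte Carlo methods for $L^2$-approximation, Constr. Approx. 49 (2019) 385–403.

[16] A. Cohen, G. Migliorati, Optimal weighted least-squares methods, SMAI J. Comput. Math. 3 (2017) 181–203.

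[17] R. Gruhlke, A. Nouy, P. Trunschke, Optimal sampling for stochastic and natural gradient descent, arXiv:2402.03113 (2024).

[18] A. Cohen, C. Farhat, Y. Maday, A. Somacal, Nonlinear compressive reduced basis approximation for PDE's, C. R. Mécanique 351 (2023).

[19] H. Jaeger, The "echo state" approach to analysing and training recurrent neural networks, GMD Report 148 (2001).

[20] K. Hayden, E. Olson, E. S. Titi, Discrete data assimilation in the Lorenz and 2D Navier–Stokes equations, Physica D 240 (2011) 1416–1425.

[21] R. J. Fitzgerald, Divergence of the Kalman filter, IEEE Trans. Autom. Control 16 (1971) 736–747.

[22] M. D. Kirszbraun, Über die zusammenziehende und Lipschitzsche Transformationen, Fund. Math. 22 (1934) 77–108.

[23] A. L. McKellips, Simple tight bounds on capacity for the peak-limited discrete-time channel, Proc. IEEE Int. Symp. Inf. Theory (2004).

[24] A. Thangaraj, G. Kramer, G. Böcherer, Capacity bounds for discrete-time, amplitude-constrained, additive white Gaussian noise channels, arXiv:1511.08742 (2015).

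[25] T. M. Cover, J. A. Thomas, Elements of Information Theory, 2nd ed., Wiley, 2006, Section 8.6.
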